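\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Ps}{\mathbf{P}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\mult}{mult}

\title{The Severi problem for unobstructed nodal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the unobstructed surfaces of degree $d$ in $\Ps^3$ with $s$ nodes form an irreducible family if $s<\binom{\lceil d/2\rceil}{3}\sim d^3/48$, and that the nodes of a general member are general points. The order of growth is optimal: the family is reducible for $s=\binom{d+1}{3}-4$.

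This follows from a gap theorem for the Hilbert function of the nodes, which holds on every generically reduced component of the space of nodal surfaces.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{Klo} Kloosterman investigated when a nodal surface $X\subset\Ps^3$ of degree $d$ is \emph{unobstructed}, i.e., when its deformation space is smooth of the expected dimension. He proved that this always holds if $X$ has at most $4d-5$ nodes, and that it can fail for $4d-4$ nodes when $d\geq 8$. Unobstructed surfaces, however, can have as many as $(d^3-d)/6$ nodes, and one would like to know how many families they form. For irreducible plane curves this is the Severi problem, and Harris \cite{Har} proved that there is only one family.

We work over $\C$. Let $V_{d,s}$ be the scheme of forms of degree $d$ defining a surface with $s$ nodes and no other singularities. Our main result is the following.

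\begin{theorem}\label{thmIrr}
Let $d\geq 7$ and $s<\binom{\lceil d/2\rceil}{3}$. Then the locus of unobstructed surfaces in $V_{d,s}$ is nonempty, irreducible and unirational. The nodes of a general member are $s$ general points of $\Ps^3$, and their monodromy group is the full symmetric group.
\end{theorem}

The cubic order of the bound is the best possible: for $s=\binom{d+1}{3}-4$ the unobstructed locus is reducible. The word ``unobstructed'' cannot be omitted, since for even $d\geq 8$ there is an obstructed component with only $\binom d2$ nodes. (See Example~\ref{exaDet}.) We do not determine the optimal constant, which lies between $1/48$ and $1/6$. For dimension reasons the nodes cannot be general points once $4s\geq\binom{d+3}{3}$, so for that assertion the bound is asymptotically within a factor two of the truth.

Theorem~\ref{thmIrr} follows from a result which also covers obstructed components.

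\begin{theorem}\label{thmGap}
Let $W$ be a generically reduced irreducible component of $V_{d,s}$ and let $\Sigma$ be the set of nodes of a general member. Suppose that $\Sigma$ lies on a surface of degree $e$ with $1\leq e<d/2$. (This is automatic if $s<\binom{e+3}{3}$.) Then either
\begin{enumerate}
\item $\Sigma$ imposes independent conditions on forms of degree $e$ and consists of $s$ general points, or
\item $\Sigma$ fails to impose independent conditions on forms of degree $\lceil 3d/2\rceil-e-3$.
\end{enumerate}
At most one component satisfies (1).
\end{theorem}

Nodes always impose independent conditions in degrees greater than $\frac32d-4$ (see \cite[Corollary 1.3]{Dim} or \cite{Klo}). So for small $e$ the nodes are either as general as possible or almost as special as possible. The degree in (2) is sharp for $e=1$ and $d$ even, and for $e=2$ and $d$ odd.

The proof uses the Hessian of the equation $f$ of $X$ to follow the nodes in a deformation. If (1) fails then, after smoothing some nodes, we find a surface $V(g)$ of small degree along which the nodes slide when we add multiples of $g$ to $f$. They sweep out a curve along which $X$ and $V(g)$ are tangent. A multiplier ideal provides further deformations, which move this curve. The resulting normal vector field gives a differential with simple poles at the nodes, and the residue theorem yields (2).

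As an application we show that, for a range of parameters, the surfaces in the final example of \cite{Klo} lie only on nonreduced components. (See Example~\ref{exaKlo}.)

The irreducibility problem for hypersurfaces is raised in \cite[Section 7.2]{GLSsurvey} and, for nodal surfaces, in the introduction of \cite{CatBook}. The latter work solves it for quartics and in several cases for quintics. The components that we call unobstructed are called regular in \cite{CG}, where their existence is studied. We know of no published irreducibility result for arbitrary $d$ in which $s$ grows faster than linearly. For curves, the strategy of proving that the double points at the nodes of a general member impose independent conditions is well established; see \cite{GLS,Kei}. Producing a curve from moving singular points is in the spirit of \cite{AC,CC}, and the use of vanishing theorems to construct forms of small degree goes back to \cite{EV}.

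\section{Preliminaries}
Let $S=\C[x_0,\dots,x_3]$. For a finite set $\Sigma\subset\Ps^3$ let $I(\Sigma)$ be its ideal and $h_\Sigma$ its Hilbert function. A point $p\in\Sigma$ is \emph{separated in degree $k$} if some form of degree $k$ vanishes on $\Sigma\setminus\{p\}$ but not at $p$. It is then separated in all higher degrees. We say that $\Sigma$ \emph{has defect in degree $k$} if $h_\Sigma(k)<\#\Sigma$, or equivalently if some point of $\Sigma$ is not separated in degree $k$.

Let $D$ be an effective $\Q$-divisor on $\Ps^3$ and let $\mu:T\to\Ps^3$ be a log resolution. The multiplier ideal of $D$ is $\cJ(D)=\mu_*\cO_T(K_{T/\Ps^3}-\lfloor\mu^*D\rfloor)$. It can be computed locally in the analytic topology. We need the following facts.

\begin{theorem}[{\cite[Proposition 9.3.2, Theorems 9.4.8 and 1.8.3]{Laz}}]\label{thmTools}
\
\begin{enumerate}
\item If $\mult_pD\geq 3$ then all local sections of $\cJ(D)$ vanish at $p$.
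\item (Nadel) $H^i(\cJ(D)(k))=0$ for $i>0$ and $k+4>\deg D$.
\item (Mumford) If $\mathcal F$ is a coherent sheaf on $\Ps^3$ with $H^i(\mathcal F(b-i))=0$ for all $i>0$ then $\mathcal F(b)$ is globally generated.
\end{enumerate}
\end{theorem}

Let $X=V(f)$ be a nodal surface of degree $d$ and let $Y$ be a reduced surface of smaller degree. Since $X$ is irreducible, $f$ defines a divisor on the smooth locus $Y_{\reg}$. The \emph{contact curve} $C(f,Y)$ is the closure of the union of the components of multiplicity at least two of this divisor, with its reduced structure. At a general point of each of its components, $X$ and $Y$ are smooth and have the same tangent plane.

\begin{proposition}\label{prpForm}
Suppose that $Y=V(g)$ is reduced of degree $e<d/2$ and that $C(f,Y)\neq\emptyset$. Put $b=e+\lfloor d/2\rfloor-1$. Then there are a form $P\in S_b$ and an irreducible component $C$ of $C(f,Y)$ such that
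\begin{enumerate}
\item $P$ vanishes on $C(f,Y)$ and on $X_{\sing}\cap Y_{\sing}$;
\item $P|_Y$ vanishes to order exactly one along $C$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $C_1,\dots,C_r$ be the components of $C(f,Y)$ and let $m_i\geq2$ be the order of $f|_Y$ along $C_i$. We may assume that $m=m_1$ is the smallest of the $m_i$, and we put $C=C_1$.

Let $Y'$ be the divisor of a general linear combination of the partial derivatives of $g$. These derivatives have common zero set $Y_{\sing}$, which has dimension at most one. Hence $Y'$ is reduced (it is empty if $e=1$), contains $Y_{\sing}$, and contains no $C_i$ and no component of $X$ or $Y$. For a small rational $\epsilon>0$ put
\[ D=(1-\epsilon)Y+\left(\frac1m+\epsilon\right)X+\left(1-\frac2m\right)Y',\qquad \cJ=\cJ(D).\]
All coefficients of $D$ are less than one, so $\cJ$ defines a subscheme of dimension at most one. At a point of $X_{\sing}\cap Y_{\sing}$ the multiplicity of $D$ is at least
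\[ 2(1-\epsilon)+2\left(\frac1m+\epsilon\right)+1-\frac2m=3,\]
so the sections of $\cJ$ vanish there.

Near a general point of $C_i$ there are analytic coordinates $(x,y,z)$ with $Y=\{z=0\}$ and $X=\{z=y^{m_i}\}$, and $Y'$ does not pass through this point. We obtain a log resolution by blowing up, $m_i$ times, the reduced intersection of the strict transforms of $X$ and $Y$. The $j$-th exceptional divisor has coefficient $j$ in the relative canonical divisor and in the pull backs of both $X$ and $Y$. A function therefore belongs to $\cJ$ if and only if, for every $j\leq m_i$, it vanishes to order at least
\[ \lfloor j(1+1/m)\rfloor-j=\lfloor j/m\rfloor\]
along this divisor. Since $m_i\geq m$, the sections of $\cJ$ vanish on $C_i$. For $i=1$ the only condition is the one for $j=m$, so $\cJ$ equals the ideal $(y,z)$ at a general point of $C$.

Since $e-1<d/2$ we have
\[ \deg D=e+\frac2m\cdot\frac d2+\left(1-\frac2m\right)(e-1)+\epsilon(d-e)\leq e+\frac d2+\epsilon d<b+2.\]
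Nadel's theorem gives $H^1(\cJ(b-1))=H^2(\cJ(b-2))=0$. Moreover, we have $H^3(\cJ(b-3))=H^3(\cO(b-3))=0$, because $\cO/\cJ$ is supported in dimension at most one. Hence $\cJ(b)$ is globally generated, and a general section $P$ has both properties.
\end{proof}

Let now $C\subset X$ be any irreducible curve and let $\nu:\tilde C\to\Ps^3$ be its normalization. The bundle $E=\nu^*T_{\Ps^3}$ has subbundles $E_1\subset E_2$ whose fibres at a general point are the tangent line to $C$ and the tangent plane to $X$. Put $N_C=E_2/E_1$.

\begin{proposition}\label{prpResidue}
Let $\Sigma=X_{\sing}$ and let $p\in\Sigma$ be a smooth point of $C$. Suppose that $N_C(-j)$ has a global section $\sigma$ which does not vanish over $p$. Then $p$ is not separated in degree $d+j-4$.
\end{proposition}
\begin{proof}
We have three nonzero maps of line bundles on $\tilde C$:
\[ d\nu:T_{\tilde C}\to E_1,\qquad \sigma:\cO(j)\to E_2/E_1,\qquad df:E/E_2\to\cO(d).\]
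Since $\det E=\cO(4)$, the quotient $\omega=d\nu\cdot\sigma/df$ is a rational section of $K_{\tilde C}(4-d-j)$.

The map $df$ vanishes only over $\Sigma$. Consider a point of $\tilde C$ over a node, and let $n$ be the multiplicity of the corresponding branch of $C$. The partial derivatives of $f$ generate the maximal ideal of the node, so $df$ vanishes to order $n$, whereas $d\nu$ vanishes to order $n-1$. Hence $\omega$ has at most simple poles, and these lie over $\Sigma$. It does have a pole at the unique point over $p$.

Suppose that $u\in S_{d+j-4}$ vanishes on $\Sigma\setminus\{p\}$ and not at $p$. Then $u\omega$ is a rational differential on $\tilde C$ with a single pole, which is simple. This contradicts the residue theorem.
\end{proof}

\section{Deformations and the motion of the nodes}
For $f\in V_{d,s}\subset S_d$ we write $\Sigma_f$ for the set of nodes of $V(f)$. We recall the local structure of $V_{d,s}$ at $f$. Choose a linear form $\ell$ without zeros on $\Sigma_f$, and regard forms as polynomials on the affine space $\ell=1$. For $p\in\Sigma_f$ the Hessian matrix $H_p$ of $f$ at $p$ is invertible. So each $f'\in S_d$ close to $f$ has a unique critical point $p(f')$ close to $p$, which depends holomorphically on $f'$. Put $c_p(f')=f'(p(f'))$. The singular points of $V(f')$ are the $p(f')$ with $c_p(f')=0$, and they are nodes. Near $f$ the scheme $V_{d,s}$ is defined by the $s$ functions $c_p$.

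The derivatives of $c_p(f')$ and $p(f')$ at $f$ in the direction $u\in S_d$ are
\begin{equation}\label{eqnMotion}
\dot c_p=u(p),\qquad \dot p=-H_p^{-1}\nabla u(p).
\end{equation}
In particular, the Zariski tangent space to $V_{d,s}$ is $I(\Sigma_f)_d$, and $V(f)$ is unobstructed if and only if $\Sigma_f$ has no defect in degree $d$. For $u,v\in I(\Sigma_f)$ we define a function on $\Sigma_f$ by
\[ \langle u,v\rangle(p)=\nabla u(p)^TH_p^{-1}\nabla v(p).\]

Throughout this section $e$ is an integer with $1\leq e<d/2$. The first proposition is the standard construction of surfaces with nodes at general points.

\begin{proposition}\label{prpMain}
Let $U\subset V_{d,s}$ be the open set where the nodes have no defect in degree $e$. If $U$ is nonempty then it is irreducible and unirational, the nodes of a general member are general points, and their monodromy group is the symmetric group. If $s\leq\binom{e+3}{3}$ and $2e+2\leq d$ then $U$ is nonempty.
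\end{proposition}
\begin{proof}
Let $B\subset(\Ps^3)^s$ be the open set of tuples of distinct points without defect in degree $e$. Take such a tuple and let $\tau_i\in S_e$ separate its $i$-th point. The forms in $\tau_i^2S_{d-2e}$ have an arbitrary $1$-jet at this point and are singular at the other points. Hence the forms of degree $d$ singular at all $s$ points are the fibres of a vector bundle on $B$ of rank $\dim S_d-4s$. The space of surfaces in $U$ together with an ordering of their nodes is an open subset of the total space of this bundle. This proves the first assertion.

If $s\leq\binom{e+3}{3}$ then $B$ is nonempty. The ideal $I$ of a tuple in $B$ is $(e+1)$-regular, so $I^2$ is generated in degree at most $2e+2$. If $2e+2\leq d$ then a general element of $(I^2)_d$ has nodes at the $s$ points, and it is smooth elsewhere by Bertini's theorem.
\end{proof}

Separated nodes can be smoothed without moving the other nodes.

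\begin{proposition}\label{prpSmooth}
Let $W$ be a generically reduced component of $V_{d,s}$. For $f\in W$ let $\Sigma_f^0$ be the set of nodes which are not separated in degree $e$. Then there is a generically reduced component $W_0$ of some $V_{d,s_0}$, and there are nonempty analytic open subsets $\Omega\subset W$ and $\Omega_0\subset W_0$, such that
\[ \{\Sigma_f^0: f\in\Omega\}=\{\Sigma_{f_0}:f_0\in\Omega_0\}.\]
No point of $\Sigma^0_f$ is separated in degree $e$ within the set $\Sigma^0_f$.
\end{proposition}
\begin{proof}
Choose a smooth point $f\in W$ of $V_{d,s}$ near which every subset of the nodes imposes a constant number of conditions on $S_e$. Then the nodes $p(f')$ with $p\in\Sigma_f^0$ form the set $\Sigma^0_{f'}$, for all $f'\in W$ near $f$. For each $p\in\Sigma_f\setminus\Sigma_f^0$ we can choose a form $\tau_p(f')\in S_e$ which separates $p(f')$ and depends holomorphically on $f'\in W$. Put
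\[ \Psi(f',t)=f'+\ell^{d-2e}\sum_{p\in\Sigma_f\setminus\Sigma_f^0}t_p\,\tau_p(f')^2.\]
This form is singular on $\Sigma^0_{f'}$. So, near $(f,0)$, the map $\Psi$ takes values in the germ $V_0\subset S_d$ defined by the $c_p$ with $p\in\Sigma^0_f$. The differential of $\Psi$ at $(f,0)$ is an isomorphism onto $I(\Sigma_f^0)_d$, which is the Zariski tangent space to $V_0$. Hence $V_0$ is smooth and $\Psi$ is a local isomorphism onto it.

For $p\notin\Sigma_f^0$ the function $c_p\circ\Psi$ is not identically zero, by (\ref{eqnMotion}). Where none of these functions vanishes, the singular set of $V(\Psi(f',t))$ is exactly $\Sigma_{f'}^0$, and $V_0$ coincides with $V_{d,s_0}$ for $s_0=\#\Sigma^0_f$. Take a small connected open set of such pairs $(f',t)$. Let $\Omega$ be its projection to $W$ and let $\Omega_0$ be its image under $\Psi$.

Finally, a form of degree $e$ separating a point within $\Sigma^0_f$ could be corrected by a linear combination of the $\tau_p(f)$ to a form separating it within $\Sigma_f$.
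\end{proof}

If no node is separated then the deformation space contains pieces of large affine spaces.

\begin{proposition}\label{prpSlide}
Let $W^\circ$ be a smooth irreducible open subscheme of $V_{d,s}$ on which the Hilbert function of the nodes is constant. Suppose that for all $f\in W^\circ$ we have $I(\Sigma_f)_e\neq0$ and that no node is separated in degree $e$. Then there are a nonzero $g\in S_e$ and a smooth irreducible locally closed subvariety $M\subset W^\circ$ such that for all $f\in M$:
\begin{enumerate}
\item $g\in I(\Sigma_f)$;
\item $T_fM=\{u\in I(\Sigma_f)_d:\langle g,u\rangle=0\}$;
\item $f+gw\in M$ for all sufficiently small $w\in S_{d-e}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The variety $\cZ=\{(f,g)\in W^\circ\times S_e:g\in I(\Sigma_f)\}$ is a vector bundle over $W^\circ$. We claim that
\begin{equation}\label{eqnTangent}
T_{(f,g)}\cZ=\{(u,\dot g)\in I(\Sigma_f)_d\times S_e:\ \dot g|_{\Sigma_f}=\langle g,u\rangle\}.
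\end{equation}
Differentiating $g(p)=0$ and using (\ref{eqnMotion}) shows that the left side is contained in the right side. Equality holds because the left side surjects onto $T_fW^\circ=I(\Sigma_f)_d$ and contains $0\times I(\Sigma_f)_e$.

Fix $(f,g)\in\cZ$ and put $q=\langle g,g\rangle$. Let $A_k$ be the space of functions on $\Sigma_f$ given by polynomials of degree at most $k$. By (\ref{eqnTangent}) and the surjectivity just mentioned, $\langle g,u\rangle\in A_e$ for every $u\in I(\Sigma_f)_d$. For $u=gw$ with $w\in S_{d-e}$ we have $\langle g,u\rangle=qw$. Since $d-e\geq e+1$ we obtain
\[ qA_{e+1}\subset A_e.\]
Multiplying by polynomials gives $qA_{k+1}\subset A_k$ for all $k\geq e$, and hence $q^nA_{e+n}\subset A_e$ for all $n$. For large $n$ the space $A_{e+n}$ consists of all functions on $\Sigma_f$. Therefore every node at which $q$ is nonzero is separated in degree $e$. We conclude that
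\begin{equation}\label{eqnIsotropic}
\langle g,g\rangle=0\quad\mbox{for all }(f,g)\in\cZ.
\end{equation}

Choose a dense open subset of $\cZ$ on which $g\neq0$ and on which the projection to $S_e$ has constant rank. Let $M\times\{g\}$ be a component of a fibre of this restricted projection. Then $M$ is smooth, (1) holds, and (2) follows from (\ref{eqnTangent}). By (\ref{eqnIsotropic}) the constant vector fields $gw$ on $S_d$ are tangent to $M$ at each of its points. Their flows give (3).
\end{proof}

\section{Proofs of the theorems}

\begin{proposition}\label{prpCore}
Let $s\geq1$ and $1\leq e<d/2$, and let $W$ be a generically reduced component of $V_{d,s}$. Suppose that for general $f\in W$ the set $\Sigma_f$ lies on a surface of degree $e$ and has no point which is separated in degree $e$. Then $\Sigma_f$ has defect in degree $\lceil3d/2\rceil-e-3$ for all $f\in W$.
\end{proposition}
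\begin{proof}
Let $W^\circ\subset W$ be a dense open subset as in Proposition~\ref{prpSlide}. The Hilbert function is constant on $W^\circ$ and having defect is a closed condition, so it suffices to find one $f\in W^\circ$ with the required defect. We may assume that $e$ is the smallest degree of a surface containing $\Sigma_f$ for $f\in W^\circ$: lowering $e$ to this value preserves the hypotheses and strengthens the conclusion.

Take $g$ and $M$ as in Proposition~\ref{prpSlide} and put $Y=V(g)$. By the minimality of $e$, the surface $Y$ is reduced. For the same reason the partial derivatives of $g$ do not all vanish on $\Sigma_f$. So every $f\in M$ has a node on $Y_{\reg}$.

\emph{Step 1: the contact curve.} Let $f\in M$ and $p\in\Sigma_f\cap Y_{\reg}$. Choose $w\in S_{d-e}$ with $w(p)\neq0$. For small $t$ the form $f+tgw$ lies in $M$, so it has a node $p_t\in Y_{\reg}$ close to $p$. By (\ref{eqnMotion}) the arc $p_t$ has nonzero derivative $-w(p)H_p^{-1}\nabla g(p)$. The forms $f+tgw$ and $f$ agree on $Y$, so the divisor of $f$ on $Y_{\reg}$ is singular at every $p_t$. Thus $p$ is a non-isolated singular point of this divisor. This shows that
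\begin{equation}\label{eqnContact}
\emptyset\neq\Sigma_f\cap Y_{\reg}\subset C(f,Y)\quad\mbox{for all }f\in M.
\end{equation}

Consider the set of $(f,x)\in M\times Y_{\reg}$ such that $x$ is a singular point of the divisor of $f$ on $Y_{\reg}$. Let $\cC\subset M\times Y$ be the closure of the union of its components which dominate $M$ with relative dimension one. After replacing $M$ by a dense open subset, we may assume that the fibre of $\cC$ over $f$ is $C(f,Y)$. By generic smoothness we may also assume that the normalization of $\cC$ is smooth over $M$ and that its fibres are the normalizations of the curves $C(f,Y)$. The conclusions of Proposition~\ref{prpSlide} are not affected by this shrinking.

\emph{Step 2: a form through all the nodes.} Fix $f_0\in M$. Let $b=e+\lfloor d/2\rfloor-1<d$, and let $P\in S_b$ and $C\subset C(f_0,Y)$ be given by Proposition~\ref{prpForm}. Let $w\in S_{d-e}$ be small and put $f=f_0+gw\in M$. Then $C(f,Y)=C(f_0,Y)$. The nodes of $V(f_0)$ on $Y_{\sing}$ are still nodes of $V(f)$, because $gw$ is singular there. The other nodes of $V(f)$ lie on $Y_{\reg}$, hence on $C(f_0,Y)$ by (\ref{eqnContact}). Therefore $P\in I(\Sigma_f)$ for all small $w$. Differentiating this with respect to $w$ and using (\ref{eqnMotion}), we find $\langle g,P\rangle=0$ on $\Sigma_f$. Proposition~\ref{prpSlide}(2) now gives
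\begin{equation}\label{eqnP}
P\cdot S_{d-b}\subset T_fM.
\end{equation}

\emph{Step 3: a node at a general point of $C$.} Let $\nu:\tilde C\to C$ be the normalization. Along $C$ we have $df_0=a\,dg$, where $a$ is a rational section of $\cO_{\tilde C}(d-e)$. Let $\Pi$ be its divisor of poles. The section $a$ and the forms of degree $d-e$ generate the line bundle $\cO_{\tilde C}(d-e)(\Pi)$, which has positive degree. So for general $w$ the section $a+w$ of this bundle has zeros, and they avoid any given finite set.

Since $df=(a+w)\,dg$ on $C\cap Y_{\reg}$, these zeros are singular points of $V(f)$, hence nodes. We can therefore fix a small $w$ such that $X=V(f)$ has a node $p\in C\cap Y_{\reg}$ at which $C(f,Y)$ is smooth and at which the differential of $P|_Y$ is nonzero.

\emph{Step 4: moving the curve.} Let $v\in S_{d-b}$. By (\ref{eqnP}) there is an arc $F_t$ in $M$ with $F_0=f$ and with derivative $Pv$ at $t=0$. By Step 1 the map $\nu$ extends to a family of maps $\nu_t:\tilde C_t\to C(F_t,Y)\subset Y$, where the $\tilde C_t$ form a smooth proper family. The derivative of this family is a global section of $E/E_1$. Over $Y_{\reg}$ the subbundle $E_2$ equals $\nu^*T_Y$, since the two agree generically. As all the curves lie on $Y$, the derivative is a global section $\sigma_v$ of $N_C=E_2/E_1$.

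Choose coordinates $(x,y)$ on $Y$ near $p$ with $C=\{y=0\}$. Locally $\nu_t$ parametrizes a graph $y=\phi_t(x)$, and $\sigma_v=\dot\phi\,\partial_y$. This graph lies on a multiple component of the divisor of $F_t$ on $Y_{\reg}$, so $(\partial_yF_t)(x,\phi_t(x))=0$. Differentiating at $t=0$ and using $P|_C=0$, we obtain
\begin{equation}\label{eqnSigma}
v\,\partial_yP+\dot\phi\,\partial_y^2f=0\quad\mbox{on }C.
\end{equation}
Since $\partial_yP(p)\neq0$, the function $\partial^2_yf$ is not identically zero on $C$. Hence $\sigma_v=v\sigma$ for a rational section $\sigma$ of $N_C(b-d)$ which does not depend on $v$. Every $\sigma_v$ is regular, and $v$ can be chosen nonzero at any given point, so $\sigma$ is regular on all of $\tilde C$. By (\ref{eqnSigma}) it does not vanish over $p$.

Proposition~\ref{prpResidue} with $j=d-b$ shows that $\Sigma_f$ has defect in degree
\[ 2d-b-4=\lceil3d/2\rceil-e-3.\qedhere\]
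\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmGap}]
Suppose that $\Sigma_f$ has no defect in degree $e$ for general $f\in W$. Then $W$ is the closure of the set $U$ of Proposition~\ref{prpMain}. This gives (1) and the uniqueness.

Otherwise $\Sigma^0_f$ is nonempty for all $f\in W$. Take $W_0$, $\Omega$ and $\Omega_0$ as in Proposition~\ref{prpSmooth}. Lying on a surface of degree $e$ is a closed condition, so it holds for the nodes of every member of $W$. Thus for $f_0\in\Omega_0$ the set $\Sigma_{f_0}$ is nonempty, lies on a surface of degree $e$, and has no point separated in degree $e$. These conditions are constructible, so they hold for a general member of $W_0$. By Proposition~\ref{prpCore} the set $\Sigma_f^0$, and hence $\Sigma_f$, has defect in degree $\lceil3d/2\rceil-e-3$ for all $f\in\Omega$. Since $\Omega$ is Zariski dense in $W$, we obtain (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmIrr}]
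Put $e=\lceil d/2\rceil-3$. Then $e\geq1$, $2e+2\leq d$ and $s<\binom{e+3}{3}$. The set $U$ of Proposition~\ref{prpMain} is therefore nonempty, and it consists of unobstructed surfaces.

Let $W$ be any component of $V_{d,s}$ containing an unobstructed surface. Then $W$ is generically reduced and the nodes of a general member have no defect in degree $d=\lceil3d/2\rceil-e-3$. By Theorem~\ref{thmGap} the component $W$ is the closure of $U$. All assertions now follow from Proposition~\ref{prpMain}.
\end{proof}

We end with the examples announced in the introduction.

\begin{example}\label{exaDet}
Let $d_1,\dots,d_n$, with $n\geq2$, be positive integers of the same parity with sum $d$. Let $f$ be the determinant of a general symmetric matrix whose $(i,j)$ entry has degree $(d_i+d_j)/2$. Then $V(f)$ is a nodal surface with $(d^3-\sum d_i^3)/6$ nodes \cite{CatBab}. The ideal $I(\Sigma_f)$ is generated by the minors of size $n-1$, and the last term of its minimal free resolution is $\bigoplus_{i<j}S(-d-(d_i+d_j)/2)$ \cite{Joz}. Hence $\Sigma_f$ has defect in degree $k\geq0$ if and only if
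\[ k\leq d-4+\max_{i<j}\frac{d_i+d_j}{2}.\]
The differential of the determinant, as a function of the matrix, has image $I(\Sigma_f)_d$. This is the whole Zariski tangent space, so these surfaces are dense in a generically reduced component.

The types $(1,d-1)$ for even $d\geq4$ and $(1,1,d-2)$ for odd $d\geq5$ have their nodes on a plane and on a quadric, respectively. They show that the degree in Theorem~\ref{thmGap}(2) cannot be raised in these cases. The first type has $\binom d2$ nodes and is obstructed for $d\geq8$.

Now let $d\geq4$ and $s=\binom{d+1}{3}-4$. The type $(3,1,\dots,1)$ gives a component of $V_{d,s}$ whose general member is unobstructed, and all of whose members have defect in degree $d-2$. The type $(1,\dots,1)$ has $s+4$ nodes and no defect in degree $d-2$. Its functions $c_p$ have independent differentials, so we can smooth exactly four of its nodes. This yields an unobstructed surface in $V_{d,s}$ without defect in degree $d-2$. Hence the unobstructed locus of $V_{d,s}$ is reducible.
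\end{example}

\begin{example}\label{exaKlo}
For $4\leq a\leq d/2$ let $L$ be the family of surfaces $V(\ell f_1+f_2^2f_3)$ of degree $d$ with $\deg\ell=1$ and $\deg f_2=a$. A general member has $s=a(d-1)$ nodes. They form a complete intersection of type $(1,a,d-1)$, which has no defect in degree $d+a-3$. By \cite{Klo} the codimension of $L$ is $\frac12(4ad-5a^2+3a-6)$, and this is less than $s$ if $5a\geq2d+5$. For $a<d/2$ in this range, \cite{Klo} leaves open whether $L$ gives a nonreduced component or lies in a larger one.

Let $e$ be the least integer with $s<\binom{e+3}{3}$, and suppose that
\[ \frac{2d}{5}+1\leq a\leq\left\lceil\frac d2\right\rceil-e.\]
Since $e=O(d^{2/3})$, there are about $d/10$ such values of $a$ for large $d$. Let $W$ be a component of $V_{d,s}$ containing the general member of $L$. Its dimension is larger than expected, which excludes case (1) of Theorem~\ref{thmGap}. By semicontinuity its general member has no defect in degree $d+a-3\leq\lceil3d/2\rceil-e-3$, which excludes case (2). Hence every such component is everywhere nonreduced.
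\end{example}

\end{document}
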